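\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cY}{\mathscr{Y}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title{A short proof of the sharp lower bound for private estimation under mean square loss}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A distribution $p$ on $k$ symbols is to be estimated under mean square loss from $n$ samples, each of which has passed through an $\epsilon$-locally differentially private mechanism. Ye and Barg (arXiv:1708.00059) proved that the minimax risk of this problem is $M/n-O(n^{-14/13})$, where $M/n$ is the risk of the subset selection scheme and $M=M(k,\epsilon)$ is explicit.

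We give a self-contained proof of their theorem that takes about a page. It holds for every $n$, with the smaller remainder $\sqrt{8k}\,(M/n)^{5/4}$. We treat the mean of an estimator as a vector field on the simplex, and bound its divergence from below by the divergence theorem and from above by the Cauchy--Schwarz inequality. The proof uses no prior distribution, no van Trees inequality, no asymptotic normality, and no reduction to extremal mechanisms.
\end{abstract}

\section{Introduction}
This paper revisits the main theorem of Ye and Barg \cite{YB17}. The theorem belongs to the study of the trade-off between statistical accuracy and differential privacy \cite{Dwork06}. In the local model of privacy \cite{DJW18}, each user randomizes a sample before disclosing it, and changing the sample may change the probability of any report by a factor of at most $e^\epsilon$. The statistician chooses both the randomization and the estimator, and wishes to recover the distribution of the samples with the smallest worst-case error.

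\subsection{Existing results}\label{sec:existing}
The subset selection scheme was introduced by Wang et al.\ \cite{Wang16} and by Ye and Barg \cite{YB18}. Lower bounds of the right order were obtained in \cite{DJW18,YB18} for certain ranges of the parameters. The sharp constant was established in \cite{YB17}, where subset selection is shown to be optimal up to an additive term $O(n^{-14/13})$. That proof reduces the problem to extremal mechanisms with a bounded output alphabet. It then approximates a posterior distribution by a Gaussian, uniformly in the mechanism, and treats nearly degenerate mechanisms separately.

Shorter arguments have appeared since. Ye and Barg \cite{YB19} use local asymptotic normality to obtain the sharp constant for a family of loss functions, but they fix the mechanism before letting $n\to\infty$. Yoon, Park, Nam and Lee \cite{YPNL25} give a much shorter proof of an asymptotic Cram\'er--Rao bound that is uniform in the mechanism, and apply it after a reduction to extremal mechanisms. Both results concern the leading term only.

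To our knowledge, the most economical route available in the literature is the van Trees inequality \cite{GL95}, combined with a bound on the trace of the Fisher information. Barnes, Chen and \"Ozg\"ur \cite{BCO20} used it to obtain order-optimal bounds under local privacy. Shvets \cite{Shvets26} used it to obtain sharp constants under a R\'enyi constraint, and also computed the largest trace under the constraint considered here. This route can be made to give the theorem of \cite{YB17} in full. It requires the van Trees inequality itself, the construction of a smooth prior that vanishes on the boundary of its support, and a bound on the Fisher information of that prior.

\subsection{Our contributions}
We prove the theorem of \cite{YB17} without these three ingredients. The van Trees inequality comes from an integration by parts, and the smooth prior is there to make the boundary term vanish. Our observation is that this is unnecessary here: \emph{the boundary term is a bias, so it is controlled by the very risk that is being bounded.} One application of the divergence theorem on a ball then replaces the Bayesian part of the argument. The resulting proof has no case distinction, covers arbitrary output alphabets directly, and gives an explicit bound for all $n$.

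The tools are classical. Deriving minimax bounds from the information inequality for biased estimators goes back to Hodges and Lehmann \cite{HL51}; see also Chernoff \cite{Chernoff56}, and see \cite{BE09} for bias functions of a vector parameter. Our divergence step is a multidimensional form of that idea, and we do not claim it as a new general principle. The computation at the vertices of a cube in Lemma~\ref{lem:s} is the one in \cite{YB17}. The use of convexity to pass to the vertices is in the spirit of \cite{KOV16}, and the normalization of the mechanism also appears in \cite{Shvets26}. No result of these papers is used without proof.

\subsection{Organization of the paper}
Section~\ref{sec:pre} sets up the problem and recalls the theorem of \cite{YB17}. Section~\ref{sec:ovr} states our version of it and explains the idea. The whole proof of the lower bound is in Section~\ref{sec:proof}. Section~\ref{sec:outlook} discusses the remainder term and two open questions. Appendix~\ref{ap:upper} verifies the known upper bound, and Appendix~\ref{ap:rem} proves a complement that is not needed for the main theorem.

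\section{Problem formulation and existing results}\label{sec:pre}
\textbf{Notation:} Fix $k\ge2$ and $\epsilon>0$. Let $\Delta_k\subset\R^k$ be the probability simplex, let $\one$ be the all-ones vector, and let $p_U=\one/k$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner product. The hyperplane
$$
H=\{u\in\R^k:\langle u,\one\rangle=0\}
$$
is a Euclidean space of dimension $k-1$. Gradients, divergences and volumes are always taken within $H$.

\subsection{Problem formulation}
A \emph{mechanism} $Q$ is a family of probability measures $Q(\cdot|j)$, $j=1,\dots,k$, on a measurable space $\cY$.

\begin{definition}
The mechanism $Q$ is \emph{$\epsilon$-locally differentially private} if $Q(A|j)\le e^\epsilon Q(A|j')$ for all $j,j'$ and all measurable $A\subseteq\cY$. The class of such mechanisms, with arbitrary $\cY$, is denoted by $\cD_\epsilon$.
\end{definition}

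When the raw samples have distribution $p\in\Delta_k$, the statistician observes independent reports $Y_1,\dots,Y_n$ with distribution $pQ=\sum_jp_jQ(\cdot|j)$. An \emph{estimator} is a measurable map $\hat p:\cY^n\to\R^k$. The worst-case risk of the pair $(Q,\hat p)$ and the private minimax risk are
$$
r_{k,n}(Q,\hat p)=\sup_{p\in\Delta_k}\ \underset{Y^n\sim(pQ)^n}{\E}\|\hat p(Y^n)-p\|^2,
\qquad
r_{\epsilon,k,n}=\inf_{Q\in\cD_\epsilon}\ \inf_{\hat p}\ r_{k,n}(Q,\hat p).
$$

\noindent\textbf{Main Problem:} \emph{Determine the leading term of $r_{\epsilon,k,n}$ as $n\to\infty$, and bound the remainder.}

\subsection{Previous results}
Define
\begin{equation}\label{eq:M}
M=M(k,\epsilon):=\min_{1\le d\le k-1}\ \frac{(k-1)^2}{k(e^\epsilon-1)^2}\cdot\frac{(de^\epsilon+k-d)^2}{d(k-d)},
\end{equation}
and let $d^\ast$ be an integer that attains the minimum. The \emph{subset selection} mechanism $Q^\ast\in\cD_\epsilon$ reports a $d^\ast$-element subset $y$ of $\{1,\dots,k\}$. The probability $Q^\ast(y|j)$ is proportional to $e^\epsilon$ if $j\in y$, and to $1$ otherwise. If $T_j$ is the number of reports that contain $j$, the empirical estimator of \cite{YB18} can be written as
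\begin{equation}\label{eq:emp}
\hat p^\ast_j=\frac1k+\frac{(k-1)(d^\ast e^\epsilon+k-d^\ast)}{(e^\epsilon-1)\,d^\ast(k-d^\ast)}\Big(\frac{T_j}{n}-\frac{d^\ast}{k}\Big).
\end{equation}

\begin{proposition}[\cite{YB18}]\label{prop:upper}
The estimator $\hat p^\ast$ is unbiased, and its risk at $p$ is $(M-\|p-p_U\|^2)/n$. In particular, $r_{\epsilon,k,n}\le r_{k,n}(Q^\ast,\hat p^\ast)=M/n$.
\end{proposition}

A proof is included in Appendix~\ref{ap:upper}. The theorem to be reproved is the converse.

\begin{theorem}[{\cite[Theorem III.1]{YB17}}]\label{thm:YB}
There exist $C(k,\epsilon)>0$ and $N(k,\epsilon)$ such that
$$
r_{\epsilon,k,n}\ge\frac Mn-\frac{C(k,\epsilon)}{n^{14/13}}\qquad\text{for all }n\ge N(k,\epsilon).
$$
Consequently, $r_{\epsilon,k,n}=r_{k,n}(Q^\ast,\hat p^\ast)-O(n^{-14/13})$.
\end{theorem}

\section{Overview of the result and the main idea of the proof}\label{sec:ovr}
\subsection{Main result of the paper}
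\begin{theorem}\label{thm:main}
For all $k\ge2$, $\epsilon>0$ and $n\ge1$,
\begin{equation}\label{eq:main}
r_{\epsilon,k,n}\ge\frac Mn-\sqrt{8k}\,\Big(\frac Mn\Big)^{5/4}.
\end{equation}
\end{theorem}

Since $5/4>14/13$, this gives the inequality in Theorem~\ref{thm:YB} with $N(k,\epsilon)=1$ and $C(k,\epsilon)=\sqrt{8k}\,M^{5/4}$. The second assertion of Theorem~\ref{thm:YB} then follows from Proposition~\ref{prop:upper}.

\subsection{Main idea of the proof}
Suppose that an estimator has worst-case risk $r$, and consider the map that sends $p$ to the mean of the estimator under $p$. This map moves every point by at most $\sqrt r$. On a ball of radius much larger than $\sqrt r$, its outward flux is therefore almost that of the identity map, and its average divergence is at least about $k-1$.

On the other hand, private reports react weakly to a change of $p$. Near $p_U$ this limits the divergence to about $(k-1)\sqrt{rn/M}$. Comparing the two estimates shows that $r$ is at least about $M/n$. Neither estimate depends on the mechanism, so the uniformity in $Q$, which is the main difficulty in \cite{YB17}, needs no separate argument.

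\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Fix $Q\in\cD_\epsilon$ and put $\mu=p_UQ$. We write points of $\Delta_k$ as $p=p_U+u$ with $u\in H$, and denote by $\E_u$ the expectation under $(pQ)^n$.

\subsection{The privacy constraint}
\begin{lemma}\label{lem:s}
There is a function $s:\cY\to H$ with $\int s\,d\mu=0$ such that, for every $p=p_U+u\in\Delta_k$, the density of $pQ$ with respect to $\mu$ is $m_u(y)=1+\langle u,s(y)\rangle$. For $\mu$-almost every $y$,
\begin{equation}\label{eq:s}
m_u(y)\ge1-k\|u\|\qquad\text{and}\qquad\|s(y)\|^2\le\frac{(k-1)^2}{M}.
\end{equation}
\end{lemma}

\begin{proof}
Let $q_j$ be the density of $Q(\cdot|j)$ with respect to $\mu$. After discarding a null set, we have $q_j\ge0$, $\sum_jq_j=k$, and $q_j\le e^\epsilon q_{j'}$ for all $j,j'$. Put $q=(q_1,\dots,q_k)$ and $s=q-\one$. Then $s$ takes values in $H$ and $\int s\,d\mu=0$. The density of $pQ$ is $\langle p,q\rangle=1+\langle u,s\rangle$, and it is at least $k\min_jp_j\ge1-k\|u\|$.

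The vector $q(y)$ has average coordinate $1$ and is a positive multiple of a point of the cube $[1,e^\epsilon]^k$. So it remains to show that every point $z$ of this cube, with average coordinate $\bar z$, satisfies
\begin{equation}\label{eq:cube}
\|z-\bar z\one\|\le\frac{k-1}{\sqrt M}\,\bar z.
\end{equation}
The left side is convex in $z$ and the right side is linear, so it suffices to check the vertices. At a vertex with $d$ coordinates equal to $e^\epsilon$,
$$
\|z-\bar z\one\|^2=(e^\epsilon-1)^2\,\frac{d(k-d)}{k},\qquad \bar z=\frac{de^\epsilon+k-d}{k}.
$$
Thus \eqref{eq:cube} is trivial for $d\in\{0,k\}$, and for the other values of $d$ it is the definition \eqref{eq:M} of $M$.
\end{proof}

\subsection{The divergence of the mean}
Fix an estimator $\hat p$ and let $r=r_{k,n}(Q,\hat p)$. Projection onto the convex set $\Delta_k$ does not increase the loss, so we may assume that $\hat p$ takes values in $\Delta_k$. Then $\hat u=\hat p-p_U$ is a bounded $H$-valued function. Its mean
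\begin{equation}\label{eq:F}
F(u)=\E_u\hat u=\int\hat u(y^n)\prod_{i=1}^n\big(1+\langle u,s(y_i)\rangle\big)\,d\mu^n(y^n)
\end{equation}
is a polynomial vector field on $H$. For $0<h<1/k$, let $B=\{u\in H:\|u\|\le h\}$, and note that $p_U+B\subset\Delta_k$.

\begin{proposition}\label{prop:div}
For every $0<h<1/k$,
\begin{equation}\label{eq:two}
(k-1)\Big(1-\frac{\sqrt r}{h}\Big)\ \le\ \frac1{\Vol(B)}\int_B\dv F(u)\,du\ \le\ (k-1)\sqrt{\frac{rn}{M(1-kh)}}.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{1.} On $B$ we have $\|F(u)-u\|\le\E_u\|\hat u-u\|\le\sqrt r$. Hence, on the boundary of $B$, the outward normal component of $F$ satisfies
$$
\langle F(u),u/h\rangle\ge h-\sqrt r.
$$
The surface area of a $(k-1)$-dimensional ball of radius $h$ is $(k-1)/h$ times its volume. The divergence theorem now gives the left inequality. (For $k=2$ the boundary consists of two points, and this is the fundamental theorem of calculus.)

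\textbf{2.} Let $u\in B$. Differentiating the polynomial \eqref{eq:F} gives
$$
\dv F(u)=\E_u\langle\hat u,S\rangle,\qquad\text{where}\quad S=\sum_{i=1}^n\frac{s(Y_i)}{m_u(Y_i)}.
$$
The terms of $S$ are independent and have mean $\int s\,d\mu=0$. Therefore, by \eqref{eq:s},
\begin{equation}\label{eq:S}
\E_u\|S\|^2=n\int\frac{\|s\|^2}{m_u}\,d\mu\le\frac{n(k-1)^2}{M(1-kh)}.
\end{equation}
Since $\E_uS=0$, the Cauchy--Schwarz inequality yields
$$
\dv F(u)=\E_u\langle\hat u-u,S\rangle\le\sqrt{r\,\E_u\|S\|^2},
$$
and the right inequality follows.
\end{proof}

\subsection{Choosing the radius}
Put $x=h^{-1}\sqrt{M/n}$. Comparing the two ends of \eqref{eq:two}, we find
$$
1\le\sqrt r\,\bigg(\frac1h+\sqrt{\frac{n}{M(1-kh)}}\bigg)\le(1+x)\sqrt{\frac{rn}{M(1-kh)}}.
$$
Since $(1+x)^{-2}\ge1-2x$, it follows that
$$
r\ge\frac Mn\cdot\frac{1-kh}{(1+x)^2}\ge\frac Mn\,(1-kh-2x).
$$
The last expression is negative when $h\ge1/k$, so it is a lower bound on $r$ for every $h>0$. Take $h=\sqrt{2/k}\,(M/n)^{1/4}$, so that $kh=2x=\sqrt{2k}\,(M/n)^{1/4}$. As $Q$ and $\hat p$ were arbitrary, this proves \eqref{eq:main}.\qed

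\section{Outlook: Open questions}\label{sec:outlook}
\subsection{The second-order term}
The exponent $5/4$ in \eqref{eq:main} is not the best possible. At the cost of introducing a prior, one can find the exact order of the remainder.

\begin{proposition}\label{prop:rem}
For all $k\ge2$, $\epsilon>0$ and $n\ge1$,
$$
\frac{M}{(\sqrt n+4\sqrt{kM})^2}\le r_{\epsilon,k,n}\le\frac{M}{(\sqrt n+1)^2}.
$$
In particular, $M/n-r_{\epsilon,k,n}=\Theta(n^{-3/2})$ for fixed $k$ and $\epsilon$.
\end{proposition}

The proof, given in Appendix~\ref{ap:rem}, follows the van Trees route of Section~\ref{sec:existing}. We do not know whether $n^{3/2}(M/n-r_{\epsilon,k,n})$ converges, nor what its limit would be.

\subsection{Other loss functions}
The Cauchy--Schwarz step in Proposition~\ref{prop:div} ties our argument to the square loss. Under the $\ell_1$ loss, the sharp constant found in \cite{YB19} involves the first absolute moment of a Gaussian variable, which a second-moment inequality does not detect. It would be interesting to have an equally short proof in that case, uniform in the mechanism and with an explicit remainder.

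\appendices

\section{Proof of Proposition~\ref{prop:upper}}\label{ap:upper}
For $Q=Q^\ast$, the measure $\mu$ is uniform on the $d^\ast$-element subsets. Identifying a subset $y$ with its indicator vector, we find that the function of Lemma~\ref{lem:s} is
$$
s(y)=\frac{e^\epsilon-1}{d^\ast e^\epsilon+k-d^\ast}\,(ky-d^\ast\one).
$$
Hence $\|s(y)\|^2=(k-1)^2/M$ for all $y$, and \eqref{eq:emp} reads
$$
\hat p^\ast=p_U+\frac1n\sum_{i=1}^n\frac{M}{k-1}\,s(Y_i).
$$
The matrix $\int ss^T\,d\mu$ is invariant under permutations of the coordinates and annihilates $\one$, so it acts on $H$ as a scalar. Taking the trace shows that this scalar is $(k-1)/M$. Therefore
$$
\E_u\,s(Y_1)=\int s\,(1+\langle u,s\rangle)\,d\mu=\frac{k-1}{M}\,u.
$$
Thus $\hat p^\ast-p_U$ is an average of $n$ independent vectors, each with mean $u$ and squared norm $M$. Its mean square error is $(M-\|u\|^2)/n$.\qed

\section{Proof of Proposition~\ref{prop:rem}}\label{ap:rem}
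\emph{Upper bound.} We shrink toward $p_U$, as in the classical minimax estimator for the non-private problem \cite{LC98}. Let $\lambda=\sqrt n/(\sqrt n+1)$. By Proposition~\ref{prop:upper}, the estimator $p_U+\lambda(\hat p^\ast-p_U)$ has risk
$$
\lambda^2\,\frac{M-\|u\|^2}{n}+(1-\lambda)^2\|u\|^2=\frac{M}{(\sqrt n+1)^2}.
$$

\emph{Lower bound.} Keep the notation of Section~\ref{sec:proof}. Let $a\ge4$, and draw $P=p_U+U$ from the Dirichlet density $\pi(p)\propto\prod_jp_j^{a-1}$. The joint density of $(P,Y^n)$ is $f=\pi(p)\prod_im_u(y_i)$. It is continuously differentiable in $p$ and vanishes on the boundary of $\Delta_k$. In the interior, $\nabla\log f=S+W$, where $W$ is the orthogonal projection onto $H$ of $(a-1)(1/p_1,\dots,1/p_k)$.

Apply the divergence theorem on $\Delta_k$ to the field $(\hat p(y^n)-p)f$, and integrate over $y^n$. This gives $\E\langle\hat p-P,S+W\rangle=k-1$. Since $\E[S\mid P]=0$, the Cauchy--Schwarz inequality yields the van Trees bound
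\begin{equation}\label{eq:vt}
(k-1)^2\le r\,\big(\E\|S\|^2+\E\|W\|^2\big).
\end{equation}
We need the Dirichlet moments
$$
\E\frac1{P_1}=\frac{ka-1}{a-1},\qquad
\E\frac1{P_1^2}=\frac{(ka-1)(ka-2)}{(a-1)(a-2)},\qquad
\E\frac1{P_1P_2}=\frac{(ka-1)(ka-2)}{(a-1)^2}.
$$
By symmetry, and since $k\le2(k-1)$ and $a^2/(a-2)\le a+4$,
$$
\E\|W\|^2=(k-1)(a-1)^2\Big(\E\frac1{P_1^2}-\E\frac1{P_1P_2}\Big)=\frac{(k-1)(ka-1)(ka-2)}{a-2}\le2k(k-1)^2(a+4).
$$
Next, $m_u$ is the average of the numbers $kp_j$ with weights $q_j/k$. By Jensen's inequality, $\E[1/m_U(y)]\le\E[1/(kP_1)]\le a/(a-1)$ for each fixed $y$. The equality in \eqref{eq:S} and Lemma~\ref{lem:s} then give
$$
\E\|S\|^2\le\frac{n(k-1)^2}{M}\Big(1+\frac1{a-1}\Big).
$$
Finally, put $t=\sqrt{n/(kM)}$ and $a=t+4$. Substituting into \eqref{eq:vt}, we obtain
$$
\frac1r\le kt^2+kt+2k(t+8)\le k(t+4)^2=\frac{(\sqrt n+4\sqrt{kM})^2}{M},
$$
as required.\qed

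\end{document}
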